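\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ow}{\mathfrak o}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\br}{\mathbf r}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
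\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Borel--Weil--Bott theorem for functor morphing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Functor morphing encodes an irreducible complex representation of the automorphism group of a finite module by a functor $F$ and an irreducible representation $V$ of $\Aut(F)$. Meir determined which pairs $(F,V)$ arise. We attach a complex to every pair, and prove that it is either exact or has homology in a single degree, where the homology is irreducible. The case of degree zero recovers Meir's criterion and inverts functor morphing. We deduce a character formula and a product formula for dimensions, and we determine which functors occur.
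\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a finite ring and let $M=M_1^{a_1}\oplus\cdots\oplus M_n^{a_n}$ be a finite $R$-module, where the $M_i$ are indecomposable and pairwise non-isomorphic, and $a_i\geq1$. Denote by $\C_{+1}$ the category of additive functors from $\C=\langle M_1,\ldots,M_n\rangle$, the category of finite direct sums of the $M_i$, to finite abelian groups. Crisp, Meir and Onn \cite{CMO} showed that an irreducible complex representation $W$ of $\Aut_R(M)$ is determined by a pair $(F,V)$, called its functor morphing, in which $F\in\C_{+1}$ and $V\in\Irr(\Aut(F))$.

The image of this map was found by Meir \cite{M}. Let $\Sigma_i$ be the simple quotient of $\Hom_R(M_i,-)$, let $q_i$ be the order of the field $k_i=\End(\Sigma_i)$, and let $s_i$ and $t_i$ be the multiplicities of $\Sigma_i$ in the socle and in the top of $F$. For $J\subseteq F$ put $P_J=\{\gamma\in\Aut(F)\mid(\gamma-1)F\subseteq J\}$. In these terms, the main theorem of \cite{M} says that $(F,V)$ is in the image if and only if $t_i\leq a_i$ for all $i$, and $V^{P_J}=0$ for every semisimple $J\subseteq F$ in which some $\Sigma_i$ has multiplicity greater than $a_i-t_i$.

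This criterion leaves three questions open. If $(F,V)$ satisfies it, what are the character and the dimension of $W$? Do the pairs that fail it still produce representations? For which $F$ does some $V$ satisfy it? We answer all three.

We need some notation. Let $\Gen(F)$ be the set of elements of $F(M)$ that lie in no proper subfunctor, and let $K=\mathbb C$. In Section \ref{sec:prelim} we define a complex of $\Aut_R(M)\times\Aut(F)$-representations with terms
$$C_j(F)=\bigoplus_{\substack{J\subseteq\soc F\\ \ell(J)=j}}K^{\Gen(F/J)}\ot\St(J),$$
where $\ell$ is the length and $\St(J)$ is the Steinberg representation of $\Aut(J)$. We put $C(F,V)=(V\ot C(F))^{\Aut(F)}$. For an integer $c$ and a partition $\la$, padded with zeros, we write
$$\Zs(c,\la)=\{c+\la_l-l\mid l\geq1\}\subseteq\mathbb Z.$$
The following theorem, proved in Section \ref{sec:main}, is our main result.

\begin{theorem}\label{thm:main}
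Let $F\in\C_{+1}$ and $V\in\Irr(\Aut(F))$. There are integers $c_i$ and partitions $\la^i$ with $|\la^i|\leq c_i$, independent of $a_1,\ldots,a_n$, such that the following hold for $\Zs_i=\Zs(c_i,\la^i)$.
\begin{enumerate}
\item If $a_i\in\Zs_i$ for some $i$, then $C(F,V)$ is exact.
\item Otherwise $C(F,V)$ has homology only in degree $p=\sum_i\#\{z\in\Zs_i\mid z>a_i\}$. This homology is an irreducible representation $W$ of $\Aut_R(M)$, which determines $V$ once $F$ is fixed, and
\begin{equation}\label{eq:dim}
\dim W=(-1)^p\,\frac{|F(M)|\dim V}{|\Aut(F)|}\prod_{i=1}^n\prod_{l=1}^{c_i}\Bigl(1-q_i^{\,c_i+\la^i_l-l-a_i}\Bigr).
\end{equation}
\item The pair $(F,V)$ is in the image of functor morphing if and only if $a_i\geq c_i+\la^i_1$ for all $i$. In this case it is the functor morphing of $W$, and $C(F,V)$ is a resolution of $W$.
\item In the situation of (2), put $\delta_i=\max(0,\,c_i+\la^i_1-1-a_i)$. Then $F\cong F^\circ\oplus\bigoplus_i\Sigma_i^{\delta_i}$, where $F^\circ$ is the functor attached to $W$ by functor morphing.
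\end{enumerate}
\end{theorem}

The invariants $c_i$ and $\la^i$ are computed from the restriction of $V$ to $P_{\soc F}$ by an explicit recursion. Proposition \ref{prop:meir} shows that the inequalities in (3) are equivalent to Meir's criterion. His theorem is thus the statement about degree zero, just as the Borel--Weil theorem is the degree zero part of Bott's theorem. Taking traces gives the following.

\begin{corollary}\label{cor:char}
The function on $\Aut_R(M)$ given by
$$g\mapsto\frac1{|\Aut(F)|}\sum_{\gamma\in\Aut(F)}\chi_V(\gamma)\sum_{\substack{J\subseteq\soc F\\ \gamma J=J}}(-1)^{\ell(J)}\tr(\gamma|\St(J))\cdot\#\{x\in\Gen(F/J)\mid g\gamma x=x\}$$
is zero in case (1), and is $(-1)^p\chi_W$ in case (2).
\end{corollary}

The answer to the third question is symmetric in the top and the socle.

\begin{theorem}\label{thm:which}
A functor $F$ occurs in the functor morphing of some irreducible representation of $\Aut_R(M)$ if and only if $\max(s_i,t_i)\leq a_i$ for all $i$, and $F$ has no direct summand $\Sigma_i$ with $q_i=2$ and $a_i=1$.
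\end{theorem}

For $R=\F_q$, the image and the inverse of functor morphing were described by Gurevich and Howe as the eta correspondence \cite{GH}; see also \cite{CMO,M}. In that case the Euler characteristic of our complex is Bernstein's operator \cite{Z}. Related complexes for symmetric groups were studied by Sam and Snowden \cite{SS} and by Gonz\'alez \cite{G}. For general $R$, the representation category of $\Aut_R(M)$ is a quotient of one of Knop's tensor envelopes \cite{K1}. Knop \cite{K2} computed the dimensions of the simple objects of the semisimple envelopes using M\"obius functions, and Corollary \ref{cor:char} is a counterpart of that computation for the finite groups themselves. Djament and Gaujal \cite{DG} classified the simple generic representations over a finite ring in cross characteristic, also by pairs $(F,V)$, and proved that their dimension functions are polynomial. To our knowledge the vanishing, irreducibility and factorisation statements of Theorem \ref{thm:main} are new for general $R$. No lower bound on the $a_i$ is assumed in them.

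Section \ref{sec:field} treats finite fields. In Section \ref{sec:model} we study a model built from a vector space with two subspaces, and reduce it to the case of a field by Clifford theory, in the spirit of the analysis of the mirabolic group in \cite{Z}. Section \ref{sec:main} passes from the model to arbitrary functors. In Section \ref{sec:ex} we apply the results to general linear groups over local rings and to Borel groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functor morphing}
Write $A=\End_R(M)$, $G=A^\times=\Aut_R(M)$ and $\Gamma=\Aut(F)$, and let $\n$ be the Jacobson radical of $A$. Evaluation at $M$ is an equivalence between $\C_{+1}$ and the category of finite $A$-modules. Under it, $\Gen(F)$ is the set of elements that generate $F(M)$.

Let $KF(M)$ be the permutation representation of $G\times\Gamma$ on $F(M)$, which we view as a space of functions. Let $\ol{KF(M)}$ be the sum of those $G$-isotypic components that occur in no $KF'(M)$ with $F'$ a proper subquotient of $F$. We use the following facts from \cite[Theorems A, B and Proposition 2.23]{CMO}, in the form given in \cite[Section 2]{M}.
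\begin{itemize}
\item Every $W\in\Irr(G)$ is isomorphic to $(V\ot\ol{KF(M)})^\Gamma$ for a unique pair $(F,V)$, its functor morphing. For any pair, this space is zero or irreducible.
\item The space $\Hom_G(KF'(M),KF(M))$ is spanned by the operators $T_H$, for $H\subseteq F'\oplus F$, whose matrices are the indicator functions of $H(M)$.
\end{itemize}

\subsection{The complex}
Let $J$ be a vector space of dimension $j$ over a finite field. We realise $\St(J)$ as the space of functions on complete flags $0=J_0\subset\cdots\subset J_j=J$ whose sum vanishes whenever one $J_l$ with $0<l<j$ varies and the others are fixed. Fixing $J_{j-1}=J'$ gives a restriction map $\St(J)\to\St(J')$.

Suppose that we are given spaces $\mathcal F(J)$ for the subspaces $J$ of a space $S$, with compatible maps $\mathcal F(J)\to\mathcal F(J')$ for $J'\subseteq J$. Tensoring these with the restriction maps makes $\bigoplus_J\mathcal F(J)\ot\St(J)$ into a chain complex graded by $\dim J$. The relation for $l=j-1$ gives $\partial^2=0$.

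\begin{lemma}\label{lem:exact}
If there is a line $L\subseteq S$ such that $\mathcal F(J+L)\to\mathcal F(J)$ is bijective for every $J$, then this complex is exact.
\end{lemma}
\begin{proof}
Filter by $\dim(J+L)$. The associated graded complex is the sum over $J\supseteq L$ of the two-term complexes $\mathcal F(J)\ot\bigl(\St(J)\to\bigoplus_{J'\oplus L=J}\St(J')\bigr)$. By the Solomon--Tits theorem \cite{S}, restriction identifies $\St(J)$ with the space of all functions on the flags opposite to a fixed flag. Take a fixed flag that begins with $L$. A flag opposite to it consists of a complement $J'$ of $L$ and a flag in $J'$ opposite to the induced one. Hence the map in brackets is bijective.
\end{proof}

\begin{definition}
For a semisimple functor $J$ put $J^{(i)}=\Hom(\Sigma_i,J)$ and $\St(J)=\bigotimes_i\St(J^{(i)})$. Let $J'\subset J\subseteq\soc F$ with $J/J'\cong\Sigma_i$. The $(J,J')$-component of the differential of $C(F)$ is the pullback along $\Gen(F/J')\to\Gen(F/J)$, tensored with the restriction map and multiplied by $(-1)^{\dim J^{(1)}+\cdots+\dim J^{(i-1)}}$. We write $H(F)$ for the total homology.
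\end{definition}

\begin{lemma}\label{lem:H0}
There is a $G\times\Gamma$-isomorphism $H_0(F)\cong\ol{KF(M)}$.
\end{lemma}
\begin{proof}
The space $H_0(F)$ is the quotient of $KF(M)$ by the sum $\mathcal N$ of the subspaces $KF'(M)$ for $F'\subsetneq F$, and of the spaces of functions inflated from $F/J$ for $J$ simple. Each of these is the permutation representation of a proper subquotient. Conversely, let $F'$ be a proper subquotient and let $H\subseteq F'\oplus F$. The functions in the image of $T_H$ are supported on $\mathrm{pr}_2(H)$ and invariant under $H\cap(0\oplus F)$. Since $F$ is not a subquotient of $F'$, either the first of these functors is proper or the second is non-zero. So $T_H$ has image in $\mathcal N$, and $\mathcal N$ is the complement of $\ol{KF(M)}$.
\end{proof}

\section{The case of a finite field}\label{sec:field}

In this section and the next, $k$ is a field with $q$ elements and $E$ is a $k$-vector space of dimension $a\geq0$. We write $G_m=\GL_m(k)$ and denote parabolic induction by a product.

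We recall some facts from \cite{Z}. The map $s_\la\mapsto w_\la$, from Schur functions to unipotent representations, is a ring homomorphism, and $w_{(m)}$ is trivial. The irreducible representations of the groups $G_m$ are, without repetition, the products $\rho_\la=w_\la\cdot\rho$, where $\rho$ is irreducible and does not have the trivial character of $G_1$ in its cuspidal support.

For a representation $X$ of $G_m$, let $\br^jX$ be the space fixed by all elements that preserve the standard flag $k^1\subset\cdots\subset k^j$ and act trivially on $k^m/k^j$. It is a representation of $G_{m-j}$, and $\br^j$ is the $j$-th iterate of $\br=\br^1$. The Hecke algebra of $G_j$ acts on $\br^jX$, with standard generators $\sigma_1,\ldots,\sigma_{j-1}$. Let $\bh_jX$ and $\be_jX$ be their common eigenspaces for the eigenvalues $q$ and $-1$; these are zero for $j<0$. The functors $\bh_j$ and $\be_j$ are adjoint to multiplication by $w_{(j)}$ and $w_{(1^j)}$. By Pieri's rules, $\bh_j\rho_\la$ is the multiplicity-free sum of the $\rho_\mu$ with $\la/\mu$ a horizontal $j$-strip, and $\be_j\rho_\la$ is the same with vertical strips.

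The next lemma is an analogue of Olver's lemma on Pieri maps (see \cite{SW}).

\begin{lemma}\label{lem:pieri}
Let $\mathbf x$ be $\bh$ or $\be$. Suppose that $\rho_\mu\subseteq\mathbf x_j\rho_\la$ and $\rho_{\mu^+}\subseteq\mathbf x_{j-1}\rho_\la$, where $\mu^+$ is obtained from $\mu$ by adding a box. Then the map $\rho_\mu\subseteq\mathbf x_j\rho_\la\subseteq\mathbf x_{j-1}\rho_\la\to\rho_{\mu^+}$ is non-zero.
\end{lemma}
\begin{proof}
Put $m=|\la|$. By adjunction, $\Hom(\rho,\br^m\rho_\la)=\Hom(w_{(1)}^m\cdot\rho,\rho_\la)=\Hom(w_{(1)}^m,w_\la)$ is the irreducible Hecke algebra module labelled by $\la$. Decomposing after each application of $\br$ gives it a basis indexed by the chains of partitions that descend from $\la$ to $\varnothing$ one box at a time. This basis is adapted to the subalgebras $\langle\sigma_l,\ldots,\sigma_{m-1}\rangle$, so up to scalars it is Hoefsmit's seminormal basis \cite{H}. Consequently, if two chains differ only after exactly $l$ steps, then $\sigma_l$ has a $2\times2$ diagonal block on the corresponding vectors, with both off-diagonal entries non-zero. In an eigenvector of $\sigma_l$, these two coordinates therefore vanish together.

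Fixing the part of the chain below $\mu$, we see that the same holds in $\Hom(\rho_\mu,\br^j\rho_\la)$, whose basis is indexed by the chains from $\la$ to $\mu$. Any two such chains are connected by moves of this kind. Thus a non-zero common eigenvector of $\sigma_1,\ldots,\sigma_{j-1}$ has no zero coordinate. In particular its coordinates at the chains through $\mu^+$ are non-zero, which is the claim.
\end{proof}

Let $\dim Y=d$, and consider the complex
$$C=\bigoplus_{J\subseteq Y}K^{\Epi(E,Y/J)}\ot\St(J).$$
The group $\GL(E)$ acts on it by $(gf)(y)=f(yg)$, and $\GL(Y)$ acts in the natural way. For $U\in\Irr(\GL(Y))$ put $C(U)=(U\ot C)^{\GL(Y)}$.

\begin{proposition}\label{prop:field}
Let $U=\rho_\la$ and $b=a-d$. If $a\in\Zs(d,\la)$, then $C(U)$ is exact. Otherwise its homology lies in degree $p=\#\{l\mid\la_l-l>b\}$ and is isomorphic to $\rho_\nu$, where
$$\nu=(\la_1-1,\ldots,\la_p-1,\ b+p,\ \la_{p+1},\la_{p+2},\ldots).$$
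In both cases
$$\sum_j(-1)^j\dim C_j(U)=\frac{\dim U}{|G_d|}\prod_{l=1}^d\bigl(q^a-q^{d+\la_l-l}\bigr).$$
\end{proposition}
\begin{proof}
An element of $C_j(U)$ is an equivariant $U$-valued function of a flag $J_1\subset\cdots\subset J_j$ and a surjection $E\to Y/J_j$, subject to the Steinberg relations. Its values at the standard flag lie in $\be_jU$. For $W\in\Irr(\GL(E))$, evaluation at the standard flag and the standard surjection gives
$$\Hom_{\GL(E)}(W,C_j(U))\cong\Hom_{G_{d-j}}(\bh_{b+j}W,\be_jU).$$
This vanishes unless $W=\rho_\nu$ for some $\nu$, with the same $\rho$. It then has a basis of maps $\alpha_\mu$, each matching two copies of $\rho_\mu$. Here $\mu$ runs over the sequences with $|\la|-|\mu|=j$ and
\begin{equation}\label{eq:cube}
\mu_l\in\{\la_l-1,\la_l\},\qquad\nu_{l+1}\leq\mu_l\leq\nu_l\qquad\text{for all }l.
\end{equation}

The differential is summation over $J_j$. To describe it, let $\widetilde\alpha$ be the composite
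$$\bh_{b+j-1}W\longrightarrow\bh_{b+j}W\stackrel{\alpha}{\longrightarrow}\be_jU\subseteq\be_{j-1}U,$$
where the first map is the orthogonal projection for an invariant inner product. It commutes with the stabiliser $\Pi\subseteq G_{d-j+1}$ of the standard line, and
$$\partial\alpha=\sum_{g\in G_{d-j+1}/\Pi}g\widetilde\alpha g^{-1}.$$
So the coefficient of $\alpha_{\mu^+}$ in $\partial\alpha_\mu$ is a non-zero multiple of the trace of the component $\rho_{\mu^+}\to\rho_\mu\to\rho_{\mu^+}$ of $\widetilde\alpha_\mu$. Both maps here are $\Pi$-equivariant, with $\rho_\mu$ inflated to $\Pi$. They vanish unless $\mu^+$ is $\mu$ with a box added, and in that case $\rho_\mu$ has multiplicity one in $\rho_{\mu^+}|_\Pi$. The second map is then non-zero by Lemma \ref{lem:pieri}, and so is the first, since the lemma applies to its adjoint. The composite is therefore a non-zero multiple of a non-zero idempotent, and its trace is non-zero.

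The conditions \eqref{eq:cube} are independent for different $l$. Suppose that some row $l$ allows two values. The $\alpha_\mu$ with $\mu_l=\la_l$ span a subcomplex, and adding a box in row $l$ exhibits the whole complex as the cone of an isomorphism. It is therefore exact. If no row allows two values, the complex has total dimension at most one. So in every case the homology can be read off from the Euler characteristic.

Expanding the Jacobi--Trudi determinant along its first row gives
$$\sum_j(-1)^jh_{b+j}\,s_{\la/(1^j)}=s_{(b,\la_1,\la_2,\ldots)}.$$
The right side is zero if $b=\la_l-l$ for some $l\geq1$. Otherwise it is $(-1)^ps_\nu$, with $\nu$ as in the statement. For this $\nu$, the solution of \eqref{eq:cube} is $\mu=(\la_1-1,\ldots,\la_p-1,\la_{p+1},\ldots)$, which lies in degree $p$.

Finally, $\dim C_j(U)=\dim\be_jU\cdot|G_{d-j}|^{-1}\prod_{l=0}^{d-j-1}(q^a-q^l)$ for every $a\geq0$. Hence the Euler characteristic is a polynomial in $q^a$ of degree $d$, with leading coefficient $\dim U/|G_d|$. We have shown that it vanishes at the $d$ distinct non-negative integers $a=d+\la_l-l$, $1\leq l\leq d$. This proves the last formula.
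\end{proof}

\section{A linear model and its Clifford theory}\label{sec:model}

A \emph{triple} $(Y,S,I)$ is a finite-dimensional $k$-vector space $Y$ with two subspaces $S$ and $I$, which will play the roles of the socle and the radical. Put
$$Q=Q(Y,S,I)=\{\gamma\in\GL(Y)\mid(\gamma-1)Y\subseteq S,\ (\gamma-1)I=0\}.$$
For $J\subseteq S$ let $\Omega(J)$ be the set of linear maps $y:E\to Y/J$ that are surjective modulo the image of $I$. The group $Q$ acts on the complex
$$C=C(E;Y,S,I)=\bigoplus_{J\subseteq S}K^{\Omega(J)}\ot\St(J).$$
Fix a non-trivial additive character $\zeta$ of $k$. For $g\in\GL(E)$, $u\in\Hom(E,I)$ and $v\in\Hom(Y/S,E)$, the operators
$$(gf)(y)=f(yg),\qquad(\tau_uf)(y)=f(y+u),\qquad(m_vf)(y)=\zeta(\tr vy)f(y)$$
commute with $Q$ and with the differential. Since $\tau_um_v=\zeta(\tr vu)m_v\tau_u$, they define an action of a finite group $\G$, the semidirect product of $\GL(E)$ with a central extension of $\Hom(E,I)\times\Hom(Y/S,E)$ by $k$. This group depends only on $E$ and on the map $I\to Y/S$.

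For $U\in\Irr(Q)$ put $C(U)=(U\ot C)^Q$, and let $H(U)$ be its total homology.

\begin{lemma}\label{lem:line}
If $L\subseteq S\cap I$ is a line, then the homology of $C$ has no non-zero vector fixed by all $\tau_u$ with $u\in\Hom(E,L)$.
\end{lemma}
\begin{proof}
The invariant functions on $\Omega(J)$ are exactly the pullbacks of functions on $\Omega(J+L)$. Apply Lemma \ref{lem:exact}.
\end{proof}

\begin{proposition}\label{prop:model}
To each $U\in\Irr(Q)$ one can attach an integer $c$ and a partition $\la$ with $|\la|\leq c$, independent of $E$, such that the following hold for $\Zs=\Zs(c,\la)$.
\begin{enumerate}
\item[(a)] If $a\in\Zs$, then $H(U)=0$. Otherwise $H(U)$ lies in degree $\#\{z\in\Zs\mid z>a\}$, is an irreducible representation of $\G$, and determines $U$.
\item[(b)] $\displaystyle\sum_j(-1)^j\dim C_j(U)=\frac{\dim U}{|Q|}\,q^{a\dim Y}\prod_{l=1}^c\bigl(1-q^{c+\la_l-l-a}\bigr)$.
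\item[(c)] Let $a\notin\Zs$ and $\delta=\max(0,\,c+\la_1-1-a)$. There are a decomposition $Y=Y^\circ\oplus\Delta$, with $I\subseteq Y^\circ$, $\Delta\subseteq S$ and $\dim\Delta=\delta$, and an irreducible representation $U^\circ$ of $Q(Y^\circ,S\cap Y^\circ,I)$, such that $H(U)\cong H_0(U^\circ)$ as representations of $\G$.
\end{enumerate}
\end{proposition}

Note that the two triples in (c) have the same group $\G$.

\begin{proof}
We use induction on $\dim Y$. Suppose first that $I=0$ and $S=Y$. For $U=\rho_\la$ we take $c=\dim Y$ and apply Proposition \ref{prop:field}. The partition $\nu$ determines $\la$, because $\{\nu_l-l+1\}_{l\geq1}$ is the disjoint union of $\{b\}$ and $\{\la_l-l\}_{l\geq1}$. In (c) we take $\dim Y^\circ=a-\nu_1$ and $U^\circ=\rho_{(\nu_2,\nu_3,\ldots)}$.

In every other case exactly one of the three reductions below applies. Each produces an integer $m\geq0$, a smaller triple with group $Q'$, and a representation $U'\in\Irr(Q')$, none of which depends on $E$. We define
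$$c=c'+m,\qquad\la=\la',\qquad\text{so that}\qquad\Zs=\Zs'+m.$$
The smaller triple is considered with a space $E'$ of dimension $a-m$, and primes refer to it throughout.

\smallskip
\noindent\emph{Reduction 1: $I\not\subseteq S$.} Write $I=(I\cap S)\oplus I_1$ and $Y=Y'\oplus I_1$ with $S\subseteq Y'$. Take the triple $(Y',S,I\cap S)$ and $m=0$. Then $Q=Q'$, we put $U'=U$, and
$$C(U)=C'(U')\ot K^{\Hom(E,I_1)}.$$
The operators $\tau_u$ and $m_v$ belonging to $I_1$ generate the full matrix algebra of the second factor. Those belonging to $Y'$ act on the first factor, and $\GL(E)$ acts diagonally. So tensoring with the second factor preserves irreducibility and non-isomorphism. This gives (a) and (b). For (c) take $Y^\circ=(Y')^\circ\oplus I_1$.

\smallskip
\noindent\emph{Reduction 2: $0\neq I\subseteq S$.} Put $m=\dim I$, and write $Y=I\oplus T$ and $S=I\oplus D$ with $D\subseteq T$. Then
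$$Q=\Hom(T,I)\rtimes\ol Q,\qquad\ol Q=Q(T,D,0).$$
The characters of $\Hom(T,I)$ are $\chi_\xi(\phi)=\zeta(\tr\phi\xi)$ for $\xi\in\Hom(I,T)$. The stabiliser of $\xi$ in $\ol Q$ is the group $Q'$ of the triple $(T,D,\xi(I))$. By Clifford theory $U=\Ind(\chi_\xi\ot U')$, for a pair $(\xi,U')$ that is unique up to conjugacy.

Two maps $\xi_1,\xi_2$ are conjugate if and only if they have the same kernel and agree modulo $D$. Necessity is clear. Conversely, under these conditions $\xi_1z\mapsto\xi_2z$ is an isomorphism $\xi_1(I)\to\xi_2(I)$ that is the identity modulo $D$. Extend its restriction to $\xi_1(I)\cap D$ to an automorphism of $D$. The two maps glue on $D+\xi_1(I)$, and we extend by the identity on a complement.

Decompose $C=\bigoplus_\psi C_\psi$ over $\psi\in\Hom(I,E)$, where $\tau_u$ acts on $C_\psi$ by $\zeta(\tr\psi u)$. By Lemma \ref{lem:line}, $C_\psi$ is exact unless $\psi$ is injective. If $a<m$, then $C$ is exact. In that case $a\in\Zs$, since $|\la|\leq c'$, and both sides of (b) vanish. So assume $a\geq m$. The injective $\psi$ form one $\GL(E)$-orbit. We fix one, regard it as an inclusion, and write $E=I\oplus E'$.

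Let $C_{\psi,\xi}$ be the $\chi_\xi^{-1}$-eigenspace of $\Hom(T,I)$ in $C_\psi$. We claim that
\begin{equation}\label{eq:red2}
C_{\psi,\xi}\cong C(E';T,D,\xi(I))=C'.
\end{equation}
Only subspaces with $J\cap I=0$ contribute to $C_\psi$. Each $\Hom(T,I)$-orbit of such subspaces contains exactly one $J\subseteq D$, and its stabiliser is $\Hom(T/J,I)$. For $J\subseteq D$, restricting functions to maps with values in $T/J$ identifies the $J$-summand of $C_\psi$ with $K^{\Epi(E,T/J)}\ot\St(J)$. An element $\phi$ of the stabiliser acts on it as multiplication by $y\mapsto\zeta(-\tr\phi y\psi)$.

The summands with $J\subseteq D$ form a subcomplex. By the previous paragraph, the projection onto the $\chi_\xi^{-1}$-eigenspace maps this subcomplex onto $C_{\psi,\xi}$. Its kernel consists of the functions that vanish at all $y$ with $y|_I\equiv\xi\pmod J$. Such a $y$ is determined by $y'=y|_{E'}$, and is surjective if and only if $y'$ is surjective modulo $\xi(I)$. This proves \eqref{eq:red2}, compatibly with $Q'$.

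The stabiliser $\G_\psi$ of $\psi$ in $\G$ acts on \eqref{eq:red2} as follows.
\begin{itemize}
\item The subgroup $\GL(E')$, and the $m_v$ with $v\in\Hom(T/D,E')$, act as they do in $\G'$.
\item The element $1+w\in\GL(E)$, for $w\in\Hom(E',I)$, acts as $\tau_{\xi w}$.
\item For $v\in\Hom(T/D,I)$, the operator $m_v$ is the scalar $\zeta(\tr v\xi)$. The original $\tau_u$ are scalars as well.
\end{itemize}
Thus $\G_\psi$ and $\G'$ generate the same algebra of operators, and
\begin{equation}\label{eq:ind2}
H(U)\cong\Ind_{\G_\psi}^{\G}H'(U').
\end{equation}
By induction, and Clifford theory for the normal subgroup $\Hom(E,I)$ of $\G$, this is zero or irreducible as asserted, and lies in the asserted degree.

Suppose that $H(U_1)\cong H(U_2)\neq0$. Then the $\psi$-eigenspaces $H'(U_1')$ and $H'(U_2')$ are isomorphic over $\G_\psi$. The scalars $\zeta(\tr v\xi)$ show that $\xi_1\equiv\xi_2\pmod D$. Assume that $\xi_2z=0\neq\xi_1z$. Then $L=k\,\xi_1z$ is a line in $D\cap\xi_1(I)$. The elements $1+w$ with $w\in\Hom(E',kz)$ act trivially on $H'(U_2')$, and they act on $H'(U_1')$ as the translations by $\Hom(E',L)$. This contradicts Lemma \ref{lem:line}. By symmetry $\ker\xi_1=\ker\xi_2$, so we may assume $\xi_1=\xi_2$. Then $U_1'\cong U_2'$ by induction. This proves (a).

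The index in \eqref{eq:ind2} is $\prod_{l=0}^{m-1}(q^a-q^l)$, and
\begin{equation}\label{eq:ratio}
\frac{\dim U}{|Q|}=q^{-m\dim Y'}\,\frac{\dim U'}{|Q'|},\qquad\dim Y=\dim Y'+m,
\end{equation}
where $Y'=T$. Substituting in the formula for $U'$ gives (b). For (c), induction gives $T=T^\circ\oplus\Delta$ with $\xi(I)\subseteq T^\circ$ and $\Delta\subseteq D$. Take $Y^\circ=I\oplus T^\circ$ and $U^\circ=\Ind(\chi_\xi\ot(U')^\circ)$. The list above describes the action of $\G_\psi$ for both triples, so \eqref{eq:ind2} gives $H(U)\cong H_0(U^\circ)$.

\smallskip
\noindent\emph{Reduction 3: $I=0$ and $S\neq Y$.} Write $Y=S\oplus T$ and put $m=\dim T$. Now $Q=\Hom(T,S)\rtimes\GL(S)$. The characters $\chi_\eta(\phi)=\zeta(\tr\phi\eta)$ of $\Hom(T,S)$ are indexed by $\eta\in\Hom(S,T)$. The orbit of $\eta$ is determined by $\eta(S)$, and its stabiliser is the group $Q'$ of the triple $(S,\ker\eta,0)$. Write $U=\Ind(\chi_\eta\ot U')$.

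The common eigenspaces $C_\pi$ of the $m_v$ are indexed by the surjections $\pi:E\to T$, and consist of the functions supported on the maps that induce $\pi$. If $a<m$, then $C=0$ and we conclude as before. Otherwise the $\pi$ form one $\GL(E)$-orbit. Fix $\pi$ and write $E=E'\oplus T$ with $E'=\ker\pi$. An element of $\Omega(J)$ above $\pi$ is a pair
$$(y',y'')\in\Epi(E',S/J)\times\Hom(T,S/J),$$
and $\Hom(T,S)$ acts by translating $y''$. So the $\chi_\eta^{-1}$-eigenspace in the $J$-summand is zero unless $J\subseteq\ker\eta$, and then it consists of the functions $f'(y')\zeta(\tr\eta y'')$. This identifies the $\chi_\eta^{-1}$-eigenspace of $C_\pi$ with $C'=C(E';S,\ker\eta,0)$, compatibly with $Q'$.

The stabiliser of $\pi$ in $\GL(E)$ is $\Hom(T,E')\rtimes\GL(E')$. The group $\GL(E')$ acts on $C'$ as usual. An element $w\in\Hom(T,E')$ replaces $y''$ by $y''+y'w$, so it acts as $m_{w\eta}$. All the multiplication operators of $\G'$ arise in this way. As before,
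$$H(U)\cong\Ind_{\G_\pi}^{\G}H'(U')$$
is zero or irreducible, in the asserted degree. The characters of $\Hom(T,E')$ that occur in $C'$ are given by the maps $\eta y':E'\to T$. Each has image $\eta(S)$, since $y'$ is surjective. So a non-zero $H(U)$ determines the orbit of $\eta$, and then $U'$ by induction. This proves (a).

The index is again $\prod_{l=0}^{m-1}(q^a-q^l)$, and \eqref{eq:ratio} holds with $Y'=S$, which gives (b). For (c), induction gives $S=S^\circ\oplus\Delta$ with $\Delta\subseteq\ker\eta$. Take $Y^\circ=S^\circ\oplus T$ and $U^\circ=\Ind(\chi_{\eta|S^\circ}\ot(U')^\circ)$. The action of $\G_\pi$ depends only on the embedding $S/\ker\eta\to T$, which is unchanged.
\end{proof}

The same recursion relates the invariants to fixed vectors. Put $s=\dim S$ and $t=\dim Y/I$. For $J\subseteq S$ let $Q_J=\{\gamma\in Q\mid(\gamma-1)Y\subseteq J\}$, and let $\kappa(U)$ be the largest dimension of a subspace $J$ with $U^{Q_J}\neq0$.

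\begin{lemma}\label{lem:kappa}
We have $c+\la_1=t+\kappa(U)$.
\end{lemma}
\begin{proof}
If $I=0$ and $S=Y$, then $c=t$ and $\kappa(U)=\max\{j\mid\bh_jU\neq0\}=\la_1$. Reduction 1 changes neither side.

In Reduction 2, every $J$ is conjugate to some $J_1\oplus J_2$ with $J_1\subseteq I$ and $J_2\subseteq D$, and then $Q_J=\Hom(T,J_1)\rtimes\ol Q_{J_2}$. The first factor acts trivially on $U$ if $J_1\subseteq\ker\xi$, and has no fixed vectors otherwise. By Mackey's formula, the second has a fixed vector if and only if $U'$ has one under $\ol Q_{\gamma J_2}\cap Q'=Q'_{\gamma J_2}$ for some $\gamma\in\ol Q$. Hence $\kappa(U)=\kappa(U')+\dim\ker\xi$, while $t=t'+\rk\xi$.

In Reduction 3 we have $Q_J=\Hom(T,J)\rtimes\GL(S)_J$. The fixed space of the first factor is the sum of the weight spaces of those conjugates of $\eta$ that kill $J$, and the second factor stabilises each of these. Hence $\kappa(U)=\kappa(U')$, while $t=t'+m$.

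In both reductions, each side of the formula increases by $m$.
\end{proof}

We call a triple \emph{exceptional} if $q=2$, $\dim S=1$ and $Y=S\oplus I$.

\begin{lemma}\label{lem:min}
The minimum of $c+\la_1$ over $\Irr(Q)$ is $2$ if the triple is exceptional, and is $\max(s,t)$ otherwise.
\end{lemma}
\begin{proof}
Reduction 1 preserves $s$, $t$ and exceptionality. In Reductions 2 and 3 we have $\max(s,t)\leq m+\max(s',t')$. By induction $c\geq\max(s,t)$ for every $U$. An exceptional triple reduces to the trivial group $\GL_1(\F_2)$, for which $c=1$ and $\la=(1)$.

For the other triples we construct, by induction, a representation with $c=\max(s,t)$ and $\la=\varnothing$. If $I=0$ and $S=Y\neq0$, take a non-trivial cuspidal representation; the case $Y=0$ is clear. In Reduction 2, choose $\xi$ of rank $\min(m,t)$, with $\xi(I)\cap D\neq0$ if $D\neq0$. In Reduction 3, choose $\eta\neq0$ if $S\neq0$. With these choices the new triple is not exceptional, and $m+\max(s',t')=\max(s,t)$.
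\end{proof}

\section{From the model to functors, and a proof of the main theorem}\label{sec:main}

Write $F=F_0\oplus F_1$, where $F_1$ is semisimple and $F_0$ has no simple direct summand. Put $N=F(M)$, $N_0=F_0(M)$ and $N_1=F_1(M)$. A simple submodule that is not contained in the radical splits off, so $\soc N_0\subseteq\n N_0$. We attach to $F$ the triples $(Y_i,S_i,I_i)$ over $k_i$ given by
$$I_i=\Hom(\Sigma_i,\soc F_0),\qquad S_i=I_i\oplus\Hom(\Sigma_i,F_1),\qquad Y_i=S_i\oplus\Hom(\Sigma_i,\tp F_0).$$
They do not depend on $a_1,\ldots,a_n$, and they satisfy $\dim S_i=s_i$ and $\dim Y_i/I_i=t_i$.

Let $P=P_{\soc F}$, a normal subgroup of $\Gamma$. Its elements are the invertible maps $1+\phi$ with
$$\phi\in\Hom(\tp F,\soc F)=\bigoplus_i\Hom(Y_i/I_i,S_i).$$
Hence $P\cong\prod_iQ_i$, where $Q_i=Q(Y_i,S_i,I_i)$.

Let $E_i$ be the $k_i$-dual of $\Sigma_i(M)$, which has dimension $a_i$. Then $G/(1+\n)\cong\prod_i\GL(E_i)$, and
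$$N^\flat:=\soc N_0\oplus N_1\oplus\tp N_0\cong\bigoplus_i\Hom(E_i,Y_i).$$
Put $C^\flat=\bigotimes_iC(E_i;Y_i,S_i,I_i)$, and let $H^\flat$ be its homology. Let $\omega=(\theta,\psi)$ run over the pairs consisting of an element of $\tp N_0$ and a character of $\soc N_0$. These pairs index the common eigenspaces $C^\flat_\omega$ of the operators $m_v$ and $\tau_u$. Let $\Lambda_\omega$ be the space of functions $f$ on $N_0$ that are supported above $\theta$ and satisfy $f(x+u)=\psi(u)f(x)$ for $u\in\soc N_0$. Its dimension is $|N|/|N^\flat|$.

\begin{lemma}\label{lem:compare}
There is an isomorphism of complexes $C(F)\cong\bigoplus_\omega\Lambda_\omega\ot C^\flat_\omega$, under which $P$ acts only on the second factors. An element of $G$ or of $\Aut(F_0)$ maps the $\omega$-summand to the summand of the translate of $\omega$, by the tensor product of its actions on $K^{N_0}$ and on $C^\flat$.
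\end{lemma}
\begin{proof}
Let $\epsilon_\omega$ be the function on $\soc N_0\oplus\tp N_0$ that equals $\psi(u)$ at $(u,\theta)$ and vanishes elsewhere. Then
$$K^N=\bigoplus_\omega\Lambda_\omega\ot K^{N_1},\qquad K^{N^\flat}=\bigoplus_\omega K\epsilon_\omega\ot K^{N_1}.$$
Consider the translations by $\soc N$, the multiplications by functions on $\tp N$, and the elements of $P$. In both decompositions these operators preserve each summand and act only on the factor $K^{N_1}$, by the same formulas.

We may identify $K^{\Gen(F/J)}$ with the space of $J(M)$-invariant functions on $N$ that are supported on the elements generating $N$ modulo $J(M)$. The support condition depends only on the image in $\tp N$, and it is the condition defining $\prod_i\Omega(J^{(i)})$. The pullback maps are multiplications by the indicator functions of these conditions. So the terms and the differentials of both complexes are obtained in the same way from the operators above. The last statement holds because $G$ and $\Aut(F_0)$ preserve the decomposition $N=N_0\oplus N_1$ and permute the $\epsilon_\omega$.
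\end{proof}

We call $\omega$ \emph{generic} if $\theta$ generates $\tp N_0$ and $\psi$ is non-trivial on every non-zero submodule of $\soc N_0$. If the first condition fails, then $C^\flat_\omega=0$. If the second fails, then $C^\flat_\omega$ is exact by Lemma \ref{lem:line}. So only generic $\omega$ contribute to $H(F)$.

The next proof uses a variant of the splitting of relations in \cite[Section 3]{M}.

\begin{lemma}\label{lem:kernel}
For generic $\omega$ and $\omega'$, the space $\Hom_{1+\n}(\Lambda_\omega,\Lambda_{\omega'})$ is spanned by the elements $\gamma\in\Aut(F_0)$ with $\gamma\omega=\omega'$.
\end{lemma}
\begin{proof}
An intertwiner is given by a $(1+\n)$-invariant function $\beta$ on $N_0\oplus N_0$, supported above $(\theta',\theta)$, that satisfies
$$\beta(x'+u',x+u)=\psi'(u')\psi(u)^{-1}\beta(x',x)\qquad(u,u'\in\soc N_0).$$
Let $(x',x)$ lie in its support, and let $B$ be the submodule it generates. The $(1+\n)$-orbit of $(x',x)$ is $(x',x)+\n B$. If $\n B\cap(N_0\oplus0)$ were non-zero, it would contain a simple submodule on which $\psi'$ is trivial. This is excluded by genericity.

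Therefore $B_1=B\cap(N_0\oplus0)$ embeds in $B/\n B$. It follows that $B_1$ is semisimple and is a direct summand of $B$. Since $x$ generates $N_0$, a complement of $B_1$ has the form $\{(\gamma z,z)\mid z\in N_0\}$ for an endomorphism $\gamma$. Then $x'-\gamma x\in\soc N_0\subseteq\n N_0$. As $x'$ generates $N_0$, so does $\gamma x$, and $\gamma$ is an automorphism with $\gamma\theta=\theta'$.

We have $\n B=\{(\gamma z,z)\mid z\in\n N_0\}$. Taking $z\in\soc N_0$ gives $\psi'\gamma=\psi$, so $\gamma\omega=\omega'$. Moreover, the value $\beta(x',x)$ determines $\beta$ on the set
$$\{(\gamma z+u,z)\mid z\in x+\n N_0,\ u\in\soc N_0\}.$$
This set is the support of the function that represents $\gamma:\Lambda_\omega\to\Lambda_{\omega'}$. Subtracting a multiple of $\gamma$ thus decreases the support of $\beta$, and we finish by induction.
\end{proof}

\begin{proposition}\label{prop:dual}
The map $K\Gamma\to\End_G(H(F))$ is surjective.
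\end{proposition}
\begin{proof}
We have $H(F)=\bigoplus_\omega\Lambda_\omega\ot H^\flat_\omega$, with $\omega$ generic, and $1+\n$ acts only on the first factors. Let $\mathcal D=\prod_\omega1\ot\End(H^\flat_\omega)$. By Lemma \ref{lem:kernel}, every $G$-endomorphism can be written as $\sum_\gamma\gamma\,\Xi_\gamma$ with $\gamma\in\Aut(F_0)$ and $\Xi_\gamma\in\mathcal D$. Conjugation by $G$ fixes each $\gamma$ and preserves $\mathcal D$. After averaging, we may therefore assume that each $\Xi_\gamma$ commutes with $G$.

As an endomorphism of $H^\flat$, the map $\Xi_\gamma$ then commutes with $\prod_i\GL(E_i)$ and preserves every $H^\flat_\omega$. It thus commutes with $\prod_i\G_i$. By Proposition \ref{prop:model}(a) and the K\"unneth formula,
$$H^\flat=\bigoplus_{U\in\Irr(P)}U^*\ot H^\flat(U),\qquad H^\flat(U)=\bigotimes_iH(U_i)\quad\text{for }U=\bigotimes_iU_i,$$
and the non-zero $H^\flat(U)$ are irreducible and pairwise non-isomorphic over $\prod_i\G_i$. Hence $\Xi_\gamma$ is given by an element of $KP$.
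\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an irreducible constituent $U=\bigotimes_iU_i$ of $V|_P$, and let $(c_i,\la^i)$ be the invariants of $U_i$. The restriction $V|_P$ is a sum of $\dim V/\dim U$ conjugates of $U$. Since $\Gamma$ acts on $C(F)$, the complex $(V\ot C(F))^P$ is a sum of that many copies of
\begin{equation}\label{eq:U}
(U\ot C(F))^P=\bigoplus_\omega\Lambda_\omega\ot C^\flat(U)_\omega.
\end{equation}
The complex $C(F,V)$ is a direct summand of $(V\ot C(F))^P$. By Proposition \ref{prop:model}(a) it is exact in case (1), and has homology at most in degree $p$ in case (2).

The space $C_j(F)$ is a sum of subspaces indexed by the pairs $(J,x)$ with $x\in\Gen(F/J)$, and $\Gamma$ permutes them. An element that fixes $(J,x)$ acts trivially on $F/J$, so it lies in $P$. The character of $\Gamma$ on $C_j(F)$ therefore vanishes outside $P$, and
$$\dim C_j(F,V)=\frac{|P|}{|\Gamma|}\dim(V\ot C_j(F))^P.$$
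Combining this with \eqref{eq:U}, Proposition \ref{prop:model}(b) and $\dim\Lambda_\omega=|N|/|N^\flat|$, we get
\begin{equation}\label{eq:euler}
\sum_j(-1)^j\dim C_j(F,V)=\frac{|F(M)|\dim V}{|\Gamma|}\prod_i\prod_{l=1}^{c_i}\Bigl(1-q_i^{\,c_i+\la^i_l-l-a_i}\Bigr).
\end{equation}
In case (2) this is non-zero, so $W\neq0$ and \eqref{eq:dim} holds. By Proposition \ref{prop:dual}, the non-zero spaces $(V\ot H(F))^\Gamma$ are irreducible and pairwise non-isomorphic. This proves (1) and (2). Since \eqref{eq:euler} holds for all $a_1,\ldots,a_n\geq1$, it also shows that $c_i$ and $\la^i$ do not depend on the choices we made.

By Lemma \ref{lem:H0}, the pair $(F,V)$ is in the image if and only if $C(F,V)$ has non-zero homology in degree zero, and this homology is then its preimage. This happens exactly when $a_i>\max\Zs_i=c_i+\la^i_1-1$ for all $i$, which proves (3).

For (4), apply Proposition \ref{prop:model}(c) to each $U_i$. It shows that $\delta_i\leq\dim S_i/I_i$, so we can write $F_1=F_1^\circ\oplus\bigoplus_i\Sigma_i^{\delta_i}$. The triples $(Y_i^\circ,S_i\cap Y_i^\circ,I_i)$ are isomorphic to those of $F^\circ=F_0\oplus F_1^\circ$, by maps that induce the identity on $I_i$ and on $Y_i/S_i$. As a representation of $G$, the homology of \eqref{eq:U} depends only on $N_0$ and on the $\prod_i\G_i$-representation $H^\flat(U)$. It is therefore isomorphic to the space of $P_{\soc F^\circ}$-invariants in $U^\circ\ot H_0(F^\circ)$, where $U^\circ=\bigotimes_iU_i^\circ$. So $W$ occurs in $H_0(F^\circ)\cong\ol{KF^\circ(M)}$.
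\end{proof}

Corollary \ref{cor:char} follows by computing the alternating sum of the traces of $g$ on the terms of $C(F,V)$. We next recover the theorem of \cite{M}.

\begin{proposition}\label{prop:meir}
Let $\kappa_i$ be the largest multiplicity of $\Sigma_i$ in a semisimple $J\subseteq F$ with $V^{P_J}\neq0$. Then $c_i+\la^i_1=t_i+\kappa_i$. In particular, Theorem \ref{thm:main}(3) gives Meir's criterion.
\end{proposition}
\begin{proof}
We have $P_J=\prod_i(Q_i)_{J^{(i)}}$ and $\gamma P_J\gamma^{-1}=P_{\gamma J}$. Since $V|_P$ is a sum of conjugates of $U$, it follows that $\kappa_i=\kappa(U_i)$, and Lemma \ref{lem:kappa} gives the formula. The inequalities in (3) now read $\kappa_i\leq a_i-t_i$, which is the criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:which}]
Every irreducible representation of $P$ occurs in the restriction of some $V$. So by Theorem \ref{thm:main}(3), $F$ occurs if and only if each $Q_i$ has an irreducible representation with $c+\la_1\leq a_i$. The $i$-th triple is exceptional exactly when $q_i=2$, $s_i=t_i=1$ and $\Sigma_i$ is a direct summand of $F$. Now apply Lemma \ref{lem:min}.
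\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The groups $\GL_a(\Ow/(\pi^r))$}
Let $\Ow$ be a discrete valuation ring with uniformiser $\pi$ and residue field $\F_q$. Put $R=\Ow/(\pi^r)$ and $M=R^a$. Evaluation at $R$ identifies $\C_{+1}$ with the category of finite $R$-modules. If $F(R)$ has $m$ cyclic summands, then $s_1=t_1=m$. By Theorem \ref{thm:which}, $F$ occurs if and only if $m\leq a$, with the single exception $q=2$, $a=1$, $F(R)=\F_2$. The exception reflects the fact that $R^\times$ has no character of conductor one when $q=2$.

Here is an example with higher homology. Take $r=2$, $a=1$ and $F(R)=R\oplus R/(\pi)$. Then $\Gamma=P\times\F_q^\times$ has order $q^3(q-1)^2$, and the spaces $I\subset S\subset Y$ have dimensions $1$, $2$ and $3$. In Reduction 2 choose $\xi$ with $\xi(I)\not\subseteq D$. Reduction 1 then leads to $\GL_1(\F_q)$, where we take the trivial representation. This gives $(q-1)^2$ representations $V$ of dimension $q$, with $c=2$, $\la=(1)$ and $\Zs=\{2,0,-1,\ldots\}$. They are not in the image of functor morphing, but their complexes have homology in degree one, of dimension
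$$-\frac{q^3\cdot q}{q^3(q-1)^2}\,(1-q)(1-q^{-1})=1.$$
By part (4) of the theorem, $F^\circ(R)=R$. We obtain precisely the $(q-1)^2$ characters of $R^\times$ that are non-trivial on $1+\pi R$.

\subsection{The groups $B_n(\F_q)$}
We use the realisation of the group $B_n(\F_q)$ of invertible upper triangular matrices from \cite[Section 5.2]{M}. Here $a_i=1$ and $q_i=q$ for all $i$. The indecomposable functors $F_{u,v}$ are indexed by the intervals $[u,v]\subseteq[1,n]$. The functor $F_{u,v}$ has socle $\Sigma_u$, top $\Sigma_v$ and length $v-u+1$. The space $\Hom(F_{u,v},F_{u',v'})$ is one-dimensional if $u\leq u'\leq v\leq v'$, and is zero otherwise.

Theorem \ref{thm:which} says that $F=\bigoplus_{j=1}^mF_{u_j,v_j}$ occurs if and only if the $u_j$ are distinct, the $v_j$ are distinct, and, when $q=2$, no interval is a single point. The first two conditions were obtained in \cite{M} by a direct calculation. The third has to be added to the statement given there.

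\begin{corollary}
Let $(F,V)$ be the functor morphing of $W\in\Irr(B_n(\F_q))$, with $F$ as above. Let $e$ be the number of points that are endpoints of the intervals. Let $h$ be the number of ordered pairs $j\neq j'$ with $u_j\leq u_{j'}\leq v_j\leq v_{j'}$. Then
$$\dim W=(q-1)^{e-m}\,q^{\ell(F)-e-h}\,\dim V.$$
\end{corollary}
\begin{proof}
We have $|F(M)|=q^{\ell(F)}$ and $|\Aut(F)|=(q-1)^mq^h$. If $i$ is not an endpoint, then $Y_i=0$ and $c_i=0$. If $i$ is an endpoint, then $c_i+\la^i_1=1$ by Lemma \ref{lem:min} and Theorem \ref{thm:main}(3). Since $|\la^i|\leq c_i$, this forces $c_i=1$ and $\la^i=\varnothing$. So the product in \eqref{eq:dim} equals $(1-q^{-1})^e$.
\end{proof}

\end{document}
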